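\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\NI}{\mathcal N}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}

\title{Rigorous Reduction of Higher-Order Nonlinear Two-Mode Systems and Phononic Frequency Combs Outside the Hopf Band}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Existence conditions for phononic frequency combs are usually obtained from the Hopf instability of a quadratic two-mode model. Higher-order nonlinearity has recently been included by inserting amplitude-dependent coefficients into those conditions. We treat two weakly damped modes near a $2{:}1$ resonance with polynomial interactions of arbitrary order, and reduce the comb problem, with controlled errors, to three explicit equations. The nonlinearity enters through four constants. We prove that the unreduced equations have stable combs where the Hopf condition predicts none. If the lower mode is no more strongly damped than the driven mode, combs exist for every nonlinearity with the usual sign of coupling and for every nonzero frequency mismatch, however small. A Duffing term produces a second family under an explicit sign condition. This family can occupy a half-line of detunings, even at exact $2{:}1$ tuning. We give sharp stability conditions for both families and their line spacing and spectral envelope. We also correct the Hopf boundary, which the insertion of amplitude-dependent coefficients misplaces at leading order. All results are analytical and hold for sufficiently large quality factors.
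\end{abstract}

\section{Introduction}

A mechanical resonator driven by one tone can respond with many equally spaced lines when two of its modes exchange energy. These phononic frequency combs were predicted in \cite{Cao} and observed in \cite{Ganesan}. The standard model has two quadratically coupled modes near a $2{:}1$ resonance, with the upper mode driven. Qi et al.\ \cite{Qi} showed that its stationary response has a Hopf instability at large drive in the band
\begin{equation}\label{eq:qi}
1+2\gamma_2/\gamma_1+\Delta_1^2+2\Delta_1\Delta_2<0 .
\end{equation}
Here $\gamma_j$ are the damping rates and $\Delta_j$ the detunings in units of $\gamma_1$. The band is empty unless the mismatch $\kappa=\Delta_2-\Delta_1/2$ satisfies $\kappa^2>2(1+2\gamma_2/\gamma_1)$. The same instability is known in degenerate optical parametric oscillators \cite{Lugiato}, and related Neimark--Sacker boundaries were derived in \cite{Gobat}.

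Recent work adds higher-order terms to this picture. Mishra and Ganesan \cite{MG} replaced terms through sixth order by amplitude-dependent frequencies and couplings, inserted these into the condition of \cite{Qi}, and compared the reduced and full models numerically. Their reduction omits nonresonant and phase-sensitive terms and has no error bound. Gao et al.\ \cite{Gao} evaluated the Routh--Hurwitz conditions of a model with cubic terms. They found no Hopf bifurcation near exact commensurability and used two drive tones to obtain a comb there. Both criteria test the stability of the stationary response. Such a test does not decide whether a stable comb exists.

Here we construct stable combs in the unreduced equations, for nonlinearities of any order. Theorem~\ref{thm:hopf} gives the corrected Hopf boundary. Our main result, Theorem~\ref{thm:comb}, gives two families of combs that need no Hopf instability. It removes the lower bound on $|\kappa|$, and it shows that a single tone can sustain a comb at $\kappa=0$.

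Several ingredients are known. Higher-order averaging is standard \cite{SVM}, and the effect of nonresonant quadratic terms on this resonance was studied in \cite{BBD,Shami}. The pulse that forms our combs is the classical solution of second-harmonic generation \cite{ABDP}. Modulated autoparametric responses were followed by numerical continuation in \cite{BCJ}, and heteroclinic orbits of this resonance were perturbed to study chaos in \cite{TNB}. Selecting a limit cycle from the periodic orbits of a conservative strong-drive limit follows the treatment of the Lorenz equations in \cite{Robbins}. To our knowledge, the reduced equations \eqref{eq:G} and the two comb families are new.

\section{Mathematical Modelling}

\subsection{Coupled-mode equations}

We choose the time unit so that the drive frequency is $\omega_D=2$, and study
\begin{equation}\label{eq:full}
\begin{aligned}
\ddot x_1+2\gamma_1\dot x_1+\omega_1^2x_1+\NI_1&=F\cos 2t, &\qquad \NI_1&=\sum_{j+k\ge2}\alpha_{jk}x_1^jx_2^k,\\
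\ddot x_2+2\gamma_2\dot x_2+\omega_2^2x_2+\NI_2&=0, & \NI_2&=\sum_{j+k\ge2}\beta_{jk}x_1^jx_2^k .
\end{aligned}
\end{equation}
The real polynomials $\NI_1,\NI_2$ are fixed and may have any degree. The model of \cite{MG} is the case $\NI_1=\NI_2$. Our only standing assumption, also implicit in \cite{Qi,MG}, is
\[
\alpha_{02}\beta_{11}>0 .
\]
It holds whenever the forces derive from a potential and the resonant coupling is nonzero.

We introduce a small parameter $\ep$ by
\begin{equation}\label{eq:scale}
\gamma_1=\ep^2,\quad \gamma_2=\tfrac12 g\ep^2,\quad
\omega_1=2-\ep^2\Delta_1,\quad \omega_2=1-\ep^2\Delta_2,\quad F=\frac{16\ep^2f}{\beta_{11}},
\end{equation}
with $f,g>0$. Thus $g=2\gamma_2/\gamma_1$, $\kappa=(\omega_1-2\omega_2)/2\gamma_1$, and the quality factor is $Q_1\approx\ep^{-2}$. We let $\ep\to0$ with $f,g,\Delta_1,\Delta_2$ fixed. On this scale the nonlinear frequency shifts are comparable to the linewidths. The normalized force of \cite{Qi} equals $f/2\ep^2$, so the drive is strong in their sense for every fixed $f$.

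Put $s_1=-2\ii/\beta_{11}$ and $s_2=\sqrt{8/(\alpha_{02}\beta_{11})}$. By a \emph{stable comb} we mean an attracting invariant two-torus of \eqref{eq:full}, with $t$ taken modulo $2\pi$, on which every solution has the form
\begin{equation}\label{eq:comb}
\begin{aligned}
x_1&=2\ep\re\bigl[s_1a_0(\nu(t-t_0))e^{2\ii t}\bigr]+O(\ep^2),\\
x_2&=2\ep\re\bigl[s_2b_0(\nu(t-t_0))e^{\ii t}\bigr]+O(\ep^2),
\end{aligned}
\end{equation}
uniformly for all real $t$. Here $\nu=\ep+O(\ep^2)$, and $a_0,b_0$ are nonconstant functions of common period $\Pi$ that do not depend on $\ep$.

\subsection{Near-resonant approximation}

The four constants that carry the nonlinearity are
\begin{equation}\label{eq:k}
\begin{aligned}
k_{11}&=-\frac{1}{\beta_{11}^2}\Bigl(3\alpha_{30}-\tfrac56\alpha_{20}^2-\tfrac{29}{15}\alpha_{11}\beta_{20}\Bigr),\\
k_{12}&=-\frac{2}{\alpha_{02}\beta_{11}}\Bigl(2\alpha_{12}-\alpha_{20}\alpha_{02}-\tfrac2{15}\alpha_{11}^2-2\alpha_{11}\beta_{02}-\tfrac14\alpha_{02}\beta_{11}\Bigr),\\
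k_{21}&=-\frac{4}{\beta_{11}^2}\Bigl(2\beta_{21}-\tfrac4{15}\alpha_{11}\beta_{20}-\tfrac12\alpha_{20}\beta_{11}-\tfrac18\beta_{11}^2-4\beta_{20}\beta_{02}\Bigr),\\
k_{22}&=-\frac{8}{\alpha_{02}\beta_{11}}\Bigl(3\beta_{03}-\tfrac9{16}\alpha_{02}\beta_{11}-\tfrac{10}3\beta_{02}^2\Bigr).
\end{aligned}
\end{equation}
The reduction of \cite{MG} contains only the first term in each bracket. The other terms are of the same order.

\begin{proposition}\label{prop:nf}
On any bounded set of envelopes $(a,b)\in\mathbb C^2$ there is, for small $\ep$, a smooth change of variables, $2\pi$-periodic in $t$, with
\[
x_1=2\ep\re(s_1ae^{2\ii t})+O(\ep^2),\qquad x_2=2\ep\re(s_2be^{\ii t})+O(\ep^2),
\]
that transforms \eqref{eq:full} into
\begin{equation}\label{eq:env}
\begin{aligned}
a'&=f-w-\ep(1+\ii\Omega_1)a+\ep^2R_1+O(\ep^3), &\quad \Omega_1&=\Delta_1+k_{11}I+k_{12}n,\\
w'&=2na-\ep(g+\ii\Omega_2)w+\ep^2R_2+O(\ep^3), & \Omega_2&=2\Delta_2+k_{21}I+k_{22}n .
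\end{aligned}
\end{equation}
Here $w=b^2$, $n=|w|$, $I=|a|^2$, and the prime is $d/d\tau$ with $\tau=\ep t$. The equations are autonomous up to a smooth $2\pi$-periodic remainder $O(\ep^5)$. The $R_j$ are polynomials in $a,a^*,w,w^*,n,f$. At $f=0$, $R_1$ is a real linear combination of $w,Iw,nw,a^2w^*$, and $R_2$ is a real linear combination of $na,Ina,n^2a,a^*w^2$.
\end{proposition}

The proof is in Supplementary Section S1. We call the autonomous part of \eqref{eq:env} the \emph{envelope equations}. With $k_{ij}=0$ and all terms beyond order $\ep$ deleted, they are the equations of \cite{Qi}.

\subsection{Reduced equations}

At $\ep=0$, solutions with $a$ parallel to $f-w$ in the complex plane form a two-parameter family of periodic orbits. Their amplitude $E$ and direction $\theta$ drift slowly when $\ep>0$. A third variable $J$ measures the departure from this family. To define it, set $e_1=k_{21}-k_{11}$, $e_2=k_{22}-k_{12}$ and
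\begin{equation}\label{eq:Psi}
\Psi(I,n)=2\kappa n+e_1In+\tfrac12(e_1+e_2)n^2 .
\end{equation}
We parametrize the section $\re[a^*(f-w)]=0$ by $\xi=(E,\theta,J)$, with $0<\theta<\pi$, through
\begin{equation}\label{eq:section}
w=f+Ee^{-\ii\theta},\qquad a=\ii\ep\,\frac{h_0}{E}\,e^{-\ii\theta},\qquad h_0=J+\tfrac12\Psi(0,|w|).
\end{equation}
Finally, let
\begin{equation}\label{eq:LD}
\begin{aligned}
L&=\log\frac{8E}{f\sin\theta}, & D_1&=2\kappa+(k_{22}+k_{12}-2k_{11})E,\\
\Lambda&=\Delta_1+k_{11}E, \qquad& D_2&=2\kappa+\tfrac13\bigl[e_2-g(e_1+e_2)\bigr]E .
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:map}
Let $f$ be small, let $E$ range over a fixed compact subinterval of $(0,\infty)$, and let $|J|\le1$ and $\sin\theta\ge|\log f|^{-3}$. The return map of the envelope equations over one period is smooth in $(\xi,\ep)$ and equals $\xi+\ep G(\xi)+O(\ep^2)$, where
\begin{equation}\label{eq:G}
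G=\frac{2}{\sqrt E}
\begin{pmatrix}
2J\cot\theta-2E(L+g-2)\\[2pt]
\Lambda L+D_1-(L-2)J/E\\[2pt]
J\,[\Lambda\cot\theta-(1+g)L+g]-ED_2
\end{pmatrix}+O(f^{1-\eta}).
\end{equation}
The last estimate holds for every $\eta>0$ and for every derivative in $\xi$, uniformly for bounded detunings.
\end{proposition}

The proof is in Section S3. Interactions of order four and above, including the phase-sensitive ones, contribute only to the error terms.

\subsection{Existence conditions for phononic frequency combs}

We first give the stability boundary of the stationary response.

\begin{theorem}\label{thm:hopf}
For each $f>0$ and all small $\ep$, Eq.~\eqref{eq:full} has a $2\pi$-periodic solution with $(a,w)=(0,f)+O(\ep)$. It is unstable if
\begin{equation}\label{eq:hopf}
\bigl[\Delta_1+\Delta_2+(k_{12}+k_{22})f\bigr]^2<\Delta_2^2-1-g,
\end{equation}
and asymptotically stable if the strict reverse inequality holds.
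\end{theorem}

At $f=0$, inequality \eqref{eq:hopf} is \eqref{eq:qi}. The next theorem requires neither inequality. Define $C$ by $D_1+D_2=4\kappa+CE$, that is,
\begin{equation}\label{eq:C}
C=\tfrac13\bigl[(4-g)k_{22}+(2+g)k_{12}-gk_{21}-(6-g)k_{11}\bigr].
\end{equation}

\begin{theorem}\label{thm:comb}
Let $\NI_1,\NI_2$ have any degree. Suppose that one of the following holds.
\begin{itemize}
\item[(A)] $k_{11}\Delta_1<0$ and $\Delta_1\bigl(4\kappa-C\Delta_1/k_{11}\bigr)>0$.
\item[(B)] $\gamma_2\le\gamma_1$, $\kappa\Delta_1<0$ and $|\Delta_1|<\Delta_0$, where $\Delta_0>0$ depends only on $\kappa$ and $g$.
\end{itemize}
Then there is $f_0>0$ such that, for every $f\in(0,f_0)$ and all sufficiently small $\ep$, Eq.~\eqref{eq:full} has a stable comb.

In case (A), $E\to-\Delta_1/k_{11}$ and $L\sim\log(1/f)$ as $f\to0$. In case (B), $L\sim2(2+g)|\kappa|/(g|\Delta_1|)$ as $\Delta_1\to0$. In these limits the period and the Fourier coefficients of $b_0$ satisfy, uniformly in the line number $k$,
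\begin{equation}\label{eq:spec}
\Pi\sim\frac{2L}{\sqrt E},\qquad
|\hat b_k|=\frac{\pi\sqrt E}{\sqrt2\,L}\Bigl[\sech\frac{\pi^2k}{2L}+o(1)\Bigr].
\end{equation}

The stability conditions are sharp for these families. If the second inequality in (A) is strictly reversed, or if $\gamma_2>\gamma_1$ in (B), the corresponding periodic orbit of the envelope equations still exists but is unstable.
\end{theorem}

Theorem~\ref{thm:hopf} is proved in Section S2, and Theorem~\ref{thm:comb} in Sections S4 and S5.

\section{Illustrative Example}\label{sec:ex}

Add a hardening Duffing term to the driven mode of the quadratic model:
\[
\NI_1=\alpha_{02}x_2^2+\alpha_{30}x_1^3,\qquad \NI_2=\beta_{11}x_1x_2,\qquad \alpha_{30}>0 .
\]
Take exact tuning, $\omega_1=2\omega_2$, and $\gamma_2\le2\gamma_1$. Equations \eqref{eq:k} and \eqref{eq:C} give
\[
k_{11}=-\frac{3\alpha_{30}}{\beta_{11}^2},\quad k_{12}=k_{21}=\tfrac12,\quad k_{22}=\tfrac92,\quad
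3C=\tfrac92(4-g)+1+(6-g)|k_{11}|>0 .
\]
Condition (A) therefore holds for \emph{every} $\Delta_1>0$. To leading order, the peak amplitude $A$ of mode 1 lies on its Duffing backbone, $\omega_D^2=\omega_1^2+\frac34\alpha_{30}A^2$.

Since $\Delta_2=\Delta_1/2>0$, Theorem~\ref{thm:hopf} shows that the stationary response is stable for every $f$. The comb coexists with it. In this example the prescription of \cite{MG} shifts $\Delta_1$ and leaves $\Delta_2$ unchanged. The left side of \eqref{eq:qi} is always at least $1+g-\Delta_2^2$. For $0<\Delta_1<2\sqrt{1+g}$, their existence condition thus fails at all modal amplitudes, although a stable comb exists.

\section{Results and Discussion}

Case (B) shows that no minimum mismatch is needed when $\gamma_2\le\gamma_1$. This range includes equal damping rates and equal quality factors. For small $|\Delta_1|$ these combs lie outside the band \eqref{eq:qi}. The proof also applies to the quadratic envelope equations of \cite{Qi}, where it gives a stable limit cycle at every sufficiently large drive. Hence \eqref{eq:qi} is not necessary for a comb even in that model.

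Case (A) depends on the nonlinear frequency shift of the driven mode. If $k_{11}C<0$, it covers a half-line of detunings for every $\kappa$, including zero. By \eqref{eq:C}, this happens whenever $\gamma_2<3\gamma_1$ and $|k_{11}|$ is large compared with the other three constants. If $k_{11}\kappa<0$, it covers an interval of detunings for every damping ratio.

The two families have the same waveform. Mode 1 keeps a nearly constant amplitude, and its phase reverses during each short burst of mode 2. There are two bursts per period. The drive does positive work in one interval between bursts and negative work in the next, and a small difference in their durations supplies the dissipated energy. By \eqref{eq:spec}, the angular line spacing is asymptotically $\pi\ep\sqrt E/L$. The number of lines above a fixed fraction of the strongest grows in proportion to $L$.

Theorem~\ref{thm:hopf} identifies what is lost by inserting effective parameters into \eqref{eq:qi}. Even with the complete constants \eqref{eq:k}, insertion gives $1+g+\Omega_1(\Omega_1+\Omega_2)<0$. The correct inequality is
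\[
1+g+(\Omega_1+k_{22}f)(\Omega_1+\Omega_2)<0 ,
\]
because the frequency of mode 2 also changes when its amplitude is perturbed. For $k_{12}=0$ and $k_{22}\Delta_1<0$, insertion predicts instability at all large $f$, whatever $\Delta_2$ is. The true unstable range of $f$ is then bounded, and it is empty unless $\Delta_2^2>1+g$.

\section{Conclusions}

For high quality factors, a driven $2{:}1$ resonator with nonlinearity of any order has a controlled three-dimensional reduction near its pulsed states. The reduction yields two families of stable combs in the original equations, with explicit stability conditions and spectra. They occur at arbitrarily small mismatch and, with a suitable Duffing term, at zero mismatch.

The results are asymptotic. We have not computed numerical values of $f_0$, $\Delta_0$ or the required quality factor, which depends on $f$. We have not estimated the basins of attraction, and other comb families may exist. Where the stationary response is stable, a finite perturbation is needed to reach the comb from it.

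\clearpage
\begin{center}{\Large\bfseries Supplementary Material}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{Supplementary Section S1: Derivation of the envelope equations}

Let $\tilde\omega_j=(\omega_j^2-\gamma_j^2)^{1/2}=\omega_j+O(\ep^4)$. Define $z_j$ by $x_j=2\re z_j$ and $\dot x_j=2\re[(\ii\tilde\omega_j-\gamma_j)z_j]$. Then \eqref{eq:full} is exactly
\[
\dot z_j=(\ii\tilde\omega_j-\gamma_j)z_j+\frac{\ii}{2\tilde\omega_j}\bigl(\NI_j-\delta_{j1}F\cos2t\bigr).
\]
With $z_1=\ep Z_1e^{2\ii t}$ and $z_2=\ep Z_2e^{\ii t}$ this becomes
\[
\dot Z=\ep V_1+\ep^2(V_2-\Gamma Z)+\ep^3V_3+\cdots,\qquad \Gamma=\operatorname{diag}(1,g/2).
\]
The fields $V_1,V_2,V_3$ are polynomials in $Z,Z^*,e^{\pm\ii t}$ with purely imaginary coefficients.

Substitute $Z\to Z+\sum_{k=1}^5\ep^k\phi_k(Z,t)$. At each order choose $\phi_k$ to be the zero-mean time integral of the oscillating terms \cite{SVM}. The result is $\dot Z=\sum_{k=1}^5\ep^kW_k(Z)+O(\ep^6)$. With $\langle\cdot\rangle$ denoting the mean over $t$,
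\begin{align*}
W_1&=\langle V_1\rangle,\qquad \partial_t\phi_1=V_1-W_1,\\
W_2&=\langle V_2+DV_1\phi_1\rangle-\Gamma Z,\qquad
\partial_t\phi_2=V_2+DV_1\phi_1-D\phi_1W_1-\langle V_2+DV_1\phi_1\rangle,\\
W_3&=\bigl\langle V_3+DV_2\phi_1+DV_1\phi_2+\tfrac12D^2V_1(\phi_1,\phi_1)\bigr\rangle .
\end{align*}
The terms $\Gamma\phi_1$, $D\phi_1W_2$ and $D\phi_2W_1$ have zero mean, so the damping does not enter $W_3$. These formulas show that $\phi_1,\phi_2$ have real coefficients and that $W_3$ has imaginary ones.

At $f=0$, $W_3$ consists of resonant monomials of degrees two and four. In the first equation these are $Z_2^2$, $|Z_j|^2Z_2^2$ and $Z_1^2Z_2^{*2}$. In the second they are $Z_1Z_2^*$, $|Z_j|^2Z_1Z_2^*$ and $Z_1^*Z_2^3$. Put $Z=(s_1a,s_2b)$. Since $s_1$ is imaginary and $s_2$ real, all their coefficients become real. This gives the stated form of $R_1,R_2$. The field $W_1$ gives $a'=f-b^2$ and $b'=ab^*$. Every step preserves the symmetry $(b,t)\to(-b,t+\pi)$, so the autonomous equations close in $a$ and $w$.

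It remains to compute $W_2$. The substitution $\phi_1$ adds a second-order displacement $x_j^{(2)}$. A term of frequency $\mu$ in the quadratic part of $\NI_j$, or in $-\delta_{j1}F\cos 2t$, enters $x_j^{(2)}$ with the factor $1/(\mu^2-\omega^2)$. Here $\omega=2$ for $j=1$ and $\omega=1$ for $j=2$. If $\mu=\pm\omega$, only the counter-rotating part is removed and the factor is $-1/(4\omega^2)$. With $I_j=|z_j|^2$ we obtain
\begin{align*}
x_1^{(2)}&=-\tfrac12(\alpha_{20}I_1+\alpha_{02}I_2)+2\re\Bigl[\tfrac{\alpha_{20}}{12}z_1^2+\tfrac{\alpha_{11}}5z_1z_2-\tfrac{\alpha_{11}}3z_1z_2^*-\tfrac{\alpha_{02}}{16}z_2^2+\tfrac F{32}e^{2\ii t}\Bigr],\\
x_2^{(2)}&=-2(\beta_{20}I_1+\beta_{02}I_2)+2\re\Bigl[\tfrac{\beta_{20}}{15}z_1^2+\tfrac{\beta_{11}}8z_1z_2-\tfrac{\beta_{11}}4z_1z_2^*+\tfrac{\beta_{02}}3z_2^2\Bigr].
\end{align*}
Apart from the term in $F$, the resonant parts of the products are as follows.
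\begin{center}\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}\toprule
Product & Coefficient of $z_1$ & Coefficient of $z_2$\\\midrule
$x_1x_1^{(2)}$ & $-\frac5{12}\alpha_{20}I_1-\frac12\alpha_{02}I_2$ & $-\frac2{15}\alpha_{11}I_1$\\
$x_2x_1^{(2)}$ & $-\frac2{15}\alpha_{11}I_2$ & $-\frac12\alpha_{20}I_1-\frac9{16}\alpha_{02}I_2$\\
$x_1x_2^{(2)}$ & $-\frac{29}{15}\beta_{20}I_1-2\beta_{02}I_2$ & $-\frac18\beta_{11}I_1$\\
$x_2x_2^{(2)}$ & $-\frac18\beta_{11}I_2$ & $-2\beta_{20}I_1-\frac53\beta_{02}I_2$\\\bottomrule
\end{tabular}
\end{center}
The cubic terms of $\NI_1$ contribute $(3\alpha_{30}I_1+2\alpha_{12}I_2)z_1$. To this we add the resonant part of
\[
(2\alpha_{20}x_1+\alpha_{11}x_2)x_1^{(2)}+(\alpha_{11}x_1+2\alpha_{02}x_2)x_2^{(2)} .
\]
For $\NI_2$ the cubic contribution is $(2\beta_{21}I_1+3\beta_{03}I_2)z_2$, and $\beta$ replaces $\alpha$ in the two prefactors. The coefficient of $I_lz_j$ in equation $j$ is then the bracket $c_{jl}$ in \eqref{eq:k}. Converting to $a$ and $w$ gives $k_{1l}=-\frac14|s_l|^2c_{1l}$ and $k_{2l}=-|s_l|^2c_{2l}$.

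The term in $F$ has one resonant contribution, which adds $\frac14\ii\ep fb^*$ to $b'$. We remove it by taking $a+\frac14\ii\ep f$ as the new $a$. This changes $R_1,R_2$ only by multiples of $f$, and Proposition~\ref{prop:nf} follows.\qed

\section*{Supplementary Section S2: Stability of the stationary response}

At $\ep=0$, the equilibrium $(a,w)=(0,f)$ has the semisimple double eigenvalues $\pm\ii\sqrt{2f}$. It therefore persists, with $w=f+O(\ep^2)$ and $2a=\ep(g+\ii\Omega_2)+O(\ep^2)$. Here the $\Omega_j$ are evaluated at $I=0$, $n=f$. Regard $\delta a$ and $\delta w$ as real two-vectors. Up to $O(\ep^2)$, the linearization is
\[
\delta a'=-\delta w-\ep\mathsf M_1\delta a,\qquad \delta w'=2f\,\delta a-\ep\mathsf M_2\delta w,
\]
\[
\mathsf M_1=\begin{pmatrix}1&-\Omega_1\\ \Omega_1&1\end{pmatrix},\qquad
\mathsf M_2=\begin{pmatrix}0&-\Omega_2\\ k_{22}f&g\end{pmatrix}.
\]
First-order perturbation theory gives the eigenvalues $\pm\ii\sqrt{2f}-\frac12\ep\mu+o(\ep)$, where $\mu$ runs over the eigenvalues of $\mathsf M_1+\mathsf M_2$. This matrix has trace $2+g>0$ and determinant
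\[
1+g+(\Omega_1+k_{22}f)(\Omega_1+\Omega_2)=1+g-\Delta_2^2+\bigl[\Delta_1+\Delta_2+(k_{12}+k_{22})f\bigr]^2 .
\]
The sign of the determinant thus decides stability.

The time-$2\pi$ map of \eqref{eq:full} differs from the time-$2\pi\ep$ envelope flow by $O(\ep^6)$ in $C^1$. It has a fixed point within $O(\ep^5)$ of the equilibrium. Its derivative there is $\exp(2\pi\ep\mathsf A)$, where $\mathsf A$ agrees with the above linearization up to $O(\ep^2)$. This proves Theorem~\ref{thm:hopf}.\qed

\section*{Supplementary Section S3: Derivation of the return map}

\subsection*{S3-1. Periodic orbits of the conservative limit}

Fix the initial value of $\theta$, put $f_1+\ii f_2=fe^{\ii\theta}$, and write
\[
e^{\ii\theta}a=p+\ii\ep y,\qquad e^{\ii\theta}(f-w)=q+\ii\ep\zeta,\qquad e^{\ii\theta}w=u+\ii v .
\]
Then $u=f_1-q$ and $v=f_2-\ep\zeta$. Define $S=I+n$ and
\[
h=\ep^{-1}\im[a^*(f-w)]=p\zeta-qy .
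\]
Since $f_2>0$, the equations for $(p,q,y,\zeta)$ are smooth at $\ep=0$, where they read
\begin{equation}\label{eq:zero}
p'=q,\qquad q'=-2np,\qquad y'=\zeta-\Omega_1p,\qquad \zeta'=-2ny+gf_2+\Omega_2u .
\end{equation}
The initial point \eqref{eq:section} is $(0,-E,h_0/E,0)$. We write $u_0,n_0,\sigma_0$ for initial values.

Put $u=f_2\sinh\sigma$, so that $n=f_2\cosh\sigma$. The first two equations become
\begin{equation}\label{eq:sigma}
\sigma'=2p,\qquad \sigma''=2f_1-2f_2\sinh\sigma,\qquad S=p^2+n=n_0+f_1(\sigma-\sigma_0).
\end{equation}
This is motion in a convex confining potential. It has a period $\Pi$, with turning points at $\tau=0$ and $\Pi/2$. We write $\oint$ for $\int_0^\Pi d\tau$ along this solution.

Regard $\Lambda$ as the function $\Lambda(S)=\Delta_1+k_{11}S$. The definition \eqref{eq:Psi} gives
\begin{equation}\label{eq:Theta}
\Omega_1-\Psi_I=\Omega_2-\Psi_n=\Theta,\qquad \Theta=\Lambda(S)+(k_{12}-k_{21})n .
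\end{equation}
Let $r=\im[R_1^*(f-w)-a^*R_2]$. Up to $O(\ep^2)$, the envelope equations give
\begin{align*}
I'&=2\re[a^*(f-w)]-2\ep I,\qquad n'=2\re(a^*w)-\ep gn,\\
h'&=g\im(a^*f)+\Omega_1\re[a^*(f-w)]+\Omega_2\re(a^*w)-\ep(1+g)h+\ep r .
\end{align*}
Hence $S$ and $\mathcal J=h-\Psi/2$ obey
\begin{align}
S'&=2\re(a^*f)-\ep(2I+gn)+O(\ep^2),\label{eq:S}\\
\mathcal J'&=g\im(a^*f)+\Theta\re(a^*f)+\ep\bigl[U+r-(1+g)\mathcal J\bigr]+O(\ep^2),\label{eq:J}
\end{align}
where
\[
U=I\Psi_I+\tfrac g2n\Psi_n-\tfrac{1+g}2\Psi=-\kappa n+\tfrac12e_1In+\tfrac{g-1}4(e_1+e_2)n^2 .
\]
On the section, $\mathcal J=J+O(\ep^2)$. At $\ep=0$ we have $\mathcal J'=\frac12(gf_2+\Theta f_1)\sigma'$. Since $\Theta$ is a function of $\sigma$ along the orbit, $\mathcal J$ is periodic.

The return condition $pq+\ep^2y\zeta=0$ is transversal at $\tau=\Pi$. The return map is therefore smooth and is the identity at $\ep=0$. From now on, $\delta$ denotes the coefficient of $\ep$ in the change of a quantity over one return. In particular $G=(\delta E,\delta\theta,\delta J)$, and
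\begin{equation}\label{eq:end}
\zeta(\Pi)=E\,\delta\theta,\qquad y(\Pi)=h_0/E,\qquad \delta u=\delta E,\qquad \delta v=-E\,\delta\theta .
\end{equation}

\subsection*{S3-2. Estimates for small $f$}

Put $\lambda=\log(1/f)$. Call a function \emph{moderate} if it and each of its partial derivatives is $O(f^{-\eta})$ for every $\eta>0$, on the domain of Proposition~\ref{prop:map} and for $0\le\tau\le\Pi$. Write $X\simeq Y$ if $(X-Y)/f$ is moderate. Note that $\cot\theta$ and $L$ are moderate.

We treat $E,f_1,\log f_2$ as independent parameters, with $|f_1|\le f$ and $f\lambda^{-3}\le f_2\le f$. This suffices because $\partial_\theta=-f_2\partial_{f_1}+\cot\theta\,\partial_{\log f_2}$.

By \eqref{eq:sigma}, $\sigma=O(\lambda)$ and $S=E+O(f\lambda)$. Where $n\le E/2$ we have $|\sigma'|\ge\sqrt E$. This part of the orbit lasts $O(\lambda)$, and its contribution to $\oint n$ is at most a constant times $\int f_2\cosh\sigma\,d\sigma=O(1)$. On the two arcs where $n\ge E/2$ we have $|p'|\ge E/4$, so these last $O(1)$. Thus $\Pi=O(\lambda)$ and $\oint n=O(1)$.

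For solutions of $\varphi''+2n\varphi=0$, the norm $\eta|\varphi|+|\varphi'|$ grows at a rate of at most $\eta+2n/\eta$. The propagator over any part of $[0,\Pi]$ is therefore bounded by $C_\eta e^{\eta\Pi}$, for every $\eta>0$. Each parameter derivative of $\sigma$ solves this equation with bounded initial data and a forcing that is polynomial in $u$, $n$ and lower derivatives. By induction, $\sigma,p,u,n$ are moderate. So is $\Pi$, by implicit differentiation of $p(\Pi)=0$, where $p'(\Pi)=-E$. The pair $(y,\zeta)$ has the same propagator and is also moderate.

It follows that $S\simeq E$, $u_0\simeq n_0\simeq E$ and $\mathcal J\simeq J$. By Proposition~\ref{prop:nf}, the imaginary parts of $e^{\ii\theta}R_j$ along the orbit are $f$ times moderate functions. Hence $r\simeq0$.

We also need
\begin{equation}\label{eq:ints}
\Pi\simeq\frac{2L}{\sqrt E},\qquad \oint n\simeq4\sqrt E,\qquad \oint n^2\simeq\tfrac83E^{3/2},\qquad \oint In\simeq\tfrac43E^{3/2}.
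\end{equation}
The left sides are moderate, so we may set $f_1=0$. Each quarter period is then parametrized by $n\in[f_2,n_0]$, with $d\tau=|dn|/\bigl(2\sqrt{(n_0-n)(n^2-f_2^2)}\bigr)$. The substitution $n=n_0-(n_0-f_2)\sin^2\psi$ gives
\[
\Pi=\frac{4\mathsf K}{\sqrt{n_0+f_2}},\qquad \oint(n+f_2)=4\mathsf E\sqrt{n_0+f_2}.
\]
Here $\mathsf K,\mathsf E$ are the complete elliptic integrals with complementary modulus given by $k'^2=2f_2/(n_0+f_2)$. Both $\mathsf K-\log(4/k')$ and $\mathsf E-1$ are convergent series in $k'^{2j}$ and $k'^{2j}\log k'$ with $j\ge1$ \cite{DLMF}. This proves the first two relations. Integrating $(pu)'=qu+2nI$ gives $\oint n^2\simeq2\oint In$, and $I+n\simeq E$ then gives the other two.

\subsection*{S3-2. Change of direction}

A subscript $E$ denotes $\partial/\partial E$. From \eqref{eq:sigma}, $\sigma_E'=2p_E$, $p_E'=-n\sigma_E$ and $u\sigma_E=n_E$. With \eqref{eq:zero} and \eqref{eq:Theta}, these give
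\[
(\sigma_E\zeta-2p_Ey)'=gf_2\sigma_E+\Omega_1I_E+\Omega_2n_E=gf_2\sigma_E+\partial_E\Psi+\Theta S_E .
\]
The bracket vanishes at $\tau=0$. At $\tau=\Pi$ we have $\sigma_E=1/n_0$ and $p_E=E\Pi_E$, so by \eqref{eq:end} it equals $E\,\delta\theta/n_0-2h_0\Pi_E$.

Let $M=\oint\Psi$. Then $\oint\partial_E\Psi=M_E-\Pi_E\Psi(0,n_0)$, and integration over one period gives
\begin{equation}\label{eq:dtheta}
\delta\theta\simeq2J\Pi_E+M_E+\oint\Theta .
\end{equation}
By \eqref{eq:ints},
\[
\Pi_E\simeq\frac{2-L}{E^{3/2}},\qquad M\simeq8\kappa\sqrt E+\tfrac43(2e_1+e_2)E^{3/2},\qquad
\oint\Theta\simeq\Lambda(E)\Pi+4(k_{12}-k_{21})\sqrt E .
\]
Substitution in \eqref{eq:dtheta} gives the second row of \eqref{eq:G}.

\subsection*{S3-3. Change of amplitude}

Since $\oint p=0$, we can define $X$ by $f_2\int p\,d\tau=\ep X+O(\ep^2)$. This integral is taken over one return of the perturbed solution. Along that solution, $\sigma=\operatorname{arsinh}(u/v)$ satisfies
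\[
\sigma'=2p+\frac{\ep}{f_2}(\Omega_2n-2yu)+O(\ep^2).
\]
Integrate this equation and \eqref{eq:S} over one return, using \eqref{eq:end}. The results are
\begin{align}
\frac{f_2\,\delta E+u_0E\,\delta\theta}{n_0}&=2X+\oint(\Omega_2n-2yu),\label{eq:lin1}\\
\delta S=\frac{u_0\,\delta E-f_2E\,\delta\theta}{n_0}&=2X\cot\theta+2f_2\oint y-\oint(2I+gn).\label{eq:lin2}
\end{align}
As a linear system for $(X,\delta E)$, these have determinant $\pm2E/n_0$. Both unknowns are therefore moderate, and the terms with an explicit factor $f_2$ may be dropped.

Next, $(py)'=h+2qy-\Omega_1I$, and $p$ vanishes at both ends. Hence $2\oint yu\simeq\oint(h-\Omega_1I)$. Using $h\simeq J+\Psi/2$, \eqref{eq:Theta} and \eqref{eq:dtheta}, Eq.~\eqref{eq:lin1} becomes
\begin{align*}
2X&\simeq E\,\delta\theta+\oint(h-\Omega_1I-\Omega_2n)\\
&\simeq J(2E\Pi_E+\Pi)+EM_E-\oint\bigl(I\Psi_I+n\Psi_n-\tfrac12\Psi\bigr).
\end{align*}
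The last two terms cancel. Indeed, by \eqref{eq:ints} the integral of a monomial of degree $d$ in $\Psi$ is proportional to $E^{d-1/2}$. We obtain
\begin{equation}\label{eq:X}
X\simeq2J/\sqrt E .
\end{equation}
Since $\oint(2I+gn)\simeq4\sqrt E\,(L+g-2)$, Eq.~\eqref{eq:lin2} now gives the first row of \eqref{eq:G}.

\subsection*{S3-4. Change of $J$}

Integrate \eqref{eq:J} over one return and collect the coefficients of $\ep$.
\begin{itemize}
\item Since $\im(a^*f)=f_2p-\ep f_1y$, the first term contributes $\simeq gX$.
\item By \eqref{eq:S} and \eqref{eq:lin2}, the term $\Lambda(S)\re(a^*f)$ contributes
\[
\tfrac12\Lambda(n_0)\,\delta S+\tfrac12\oint\Lambda(S)(2I+gn)\simeq\Lambda(E)X\cot\theta .
\]
\item Since $2na=w'+\ep(g+\ii\Omega_2)w+O(\ep^2)$, the term $n\re(a^*f)$ contributes
\[
\tfrac12f\re\Bigl[\delta w+\oint(g+\ii\Omega_2)w\Bigr]\simeq0 .
\]
\item By \eqref{eq:ints}, $\oint U\simeq-2\sqrt E\,D_2$. Also $\oint r\simeq0$.
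\end{itemize}
Therefore
\[
\delta J\simeq(g+\Lambda\cot\theta)X-(1+g)\Pi J-2\sqrt E\,D_2 .
\]
With \eqref{eq:X} this is the third row of \eqref{eq:G}, and Proposition~\ref{prop:map} is proved.\qed

\section*{Supplementary Section S4: Equilibria of the reduced equations}

\subsection*{S4-1. Characteristic polynomial}

Drop the error and the positive factor $2/\sqrt E$ in \eqref{eq:G}. Put $m=J/E$, $T=\cot\theta$ and $\rho=m-\Lambda/2$. In the coordinates $(\log E,\theta,m)$ the vector field is $(\Phi_1,\Phi_2,\Phi_3-\rho\Phi_1)$, where
\begin{align*}
\Phi_1&=2mT-2(L+g-2),\\
\Phi_2&=\Lambda L+D_1-(L-2)m,\\
\Phi_3&=\Lambda(L+g-2)-Hm-D_2,\qquad H=(1+g)L-g .
\end{align*}
Introduce the abbreviations
\begin{gather*}
Y=2m(1+T^2),\qquad A_2=\Lambda-m,\qquad A_3=\Lambda-(1+g)m,\qquad B=HA_2-(L-2)A_3,\\
K_2=E\,(k_{11}L+\partial_ED_1),\qquad K_3=E\,\bigl[k_{11}(L+g-2)-\partial_ED_2\bigr].
\end{gather*}
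Since $\nabla L=(1,-T,0)$, we have
\begin{align*}
\nabla\Phi_1&=(-2,\ 2T-Y,\ 2T),\\
\nabla\Phi_2&=(K_2+A_2,\ -TA_2,\ 2-L),\\
\nabla\Phi_3&=(K_3+A_3,\ -TA_3,\ -H).
\end{align*}
At a zero, $mT=L+g-2$. The Jacobian there has the characteristic polynomial $s^3+P_1s^2+P_2s+P_3$, with
\begin{equation}\label{eq:P}
\begin{aligned}
P_1&=(2+g)L,\\
P_2&=YA_2+(Y-2T)K_2+2H-2T(K_3+A_3)+TB+\rho\bigl[2T^2A_2+(L-2)(Y-2T)\bigr],\\
P_3&=YB+(Y-2T)\bigl[HK_2-(L-2)K_3\bigr]+2T^2(K_2A_3-K_3A_2).
\end{aligned}
\end{equation}
As a check, $P_1$ reproduces the volume contraction $\ep(2+g)\Pi$ per period caused by the damping. By the Routh--Hurwitz criterion, all roots have negative real part exactly when $P_1P_2>P_3>0$. If $P_2<0$ or $P_3<0$, some root has positive real part.

\subsection*{S4-2. Case (A)}

Let $E_*=-\Delta_1/k_{11}>0$ and $D_*=4\kappa+CE_*\ne0$. Treat $L$ as a parameter. At $1/L=0$, the equations $\Phi_2/L=\Phi_3/L=0$ become $\Lambda=m=(1+g)m$. They have the solution $(E,m)=(E_*,0)$, with Jacobian determinant $-gk_{11}\neq0$. The implicit function theorem gives a solution for all large $L$, with $E-E_*$, $\Lambda$ and $m$ of size $O(1/L)$.

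The equations $\Phi_2-\Phi_3=0$ and $\Phi_1=0$ then give
\[
m\sim-\frac{D_*}{gL},\qquad T\sim-\frac{gL^2}{D_*} .
\]
This determines $\theta$. The corresponding drive $f=8Ee^{-L}/\sin\theta$ is continuous in $L$ and tends to zero, so it takes every small positive value. Moreover $L\sim\lambda$ and $\sin\theta$ has order $\lambda^{-2}$. The zero thus lies inside the domain of Proposition~\ref{prop:map}.

Here $Y\sim2TL$, $K_2\sim K_3\sim-\Delta_1L$, $B=O(1)$, and $A_2,A_3,\rho=O(1/L)$. Equation \eqref{eq:P} gives
\[
P_2\sim\frac{2g\Delta_1}{D_*}L^4,\qquad P_3\sim\frac{2g^2\Delta_1}{D_*}L^5,\qquad P_1P_2-P_3\sim\frac{4g\Delta_1}{D_*}L^5 .
\]
The zero is stable if $\Delta_1D_*>0$ and unstable if $\Delta_1D_*<0$.

We now restore the error in \eqref{eq:G}, which is $O(f^{1/2})$ in $C^1$. Near the zero, the Jacobian, its inverse and the second derivatives are bounded by powers of $L$. The contraction principle gives a zero of $G$ within $O(f^{1/3})$. The $P_j$ change by $o(1)$, so the stability conclusions hold for $G$.

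\subsection*{S4-3. Case (B)}

First take $k_{ij}=0$ and $R_j=0$. Then $\Lambda=\Delta_1$, $D_1=D_2=2\kappa$ and $K_2=K_3=0$. The equations $\Phi_2=\Phi_3=0$ have the solution
\[
\Delta_1=-\frac{2(2+g)(L-1)\,\kappa}{gL^2+(4-2g)(L-1)},\qquad
m=\frac{2L+g-2}{(2+g)(L-1)}\,\Delta_1 .
\]
As $L\to\infty$, $\Delta_1$ takes every small value of sign opposite to $\kappa$. Choose $E=1$, $T=(L+g-2)/m$ and $f=f_L=8e^{-L}/\sin\theta$. Again $|T|$ has order $L^2$ and $L\sim\lambda$. We find $Y\sim2TL$ and
\[
TA_2\sim-TA_3\sim\tfrac12gL,\qquad TB\sim\tfrac12g(2+g)L^2,\qquad
\rho T=\frac{[(2-g)L+3g-2](L+g-2)}{2(2L+g-2)} .
\]
Equation \eqref{eq:P} gives
\[
P_3\sim g(2+g)L^3,\qquad
P_2\sim\begin{cases}\frac12(2-g)L^3,&g\ne2,\\ 8L^2,&g=2.\end{cases}
\]
For large $L$, the zero is therefore stable if $g\le2$ and unstable if $g>2$. It persists as a zero of $G$ by the argument in S4-2. This fixes $\Delta_0(\kappa,g)$.

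Now fix such a $\Delta_1$ and restore the general nonlinearity. For $f=\mu^2f_L$, substitute
\[
a=\mu\tilde a,\qquad w=\mu^2\tilde w,\qquad \tau=\tilde\tau/\mu,\qquad \ep=\mu\tilde\ep .
\]
Equation \eqref{eq:env} keeps its form, with drive $f_L$ and unchanged $g,\Delta_1,\Delta_2$. The constants $k_{ij}$ become $\mu^2k_{ij}$. The terms $R_1,R_2$ become $R_1$ and $R_2/\mu$, whose coefficients in the new variables are $O(\mu)$. Terms of higher order in $\tilde\ep$ do not affect $G$. Hence $G$ converges in $C^1$ near the zero to the field just analysed as $\mu\to0$. The zero and its stability or instability persist for all small $f$, and $L$ is unchanged by the scaling.

\section*{Supplementary Section S5: Combs in the full equations}

\subsection*{S5-1. Invariant torus}

In both cases $G$ has a zero $\xi_*$ with invertible Jacobian. The implicit function theorem gives a fixed point $\xi_\ep=\xi_*+O(\ep)$ of the return map $\mathcal P_\ep$. The derivative there is $1+\ep DG(\xi_*)+O(\ep^2)$. This proves the instability statements of Theorem~\ref{thm:comb}. In the stable cases, $\mathcal P_\ep$ has Lipschitz constant at most $1-c\ep$, with $c>0$, on a ball $\mathcal B$ of fixed radius about $\xi_\ep$ in a suitable Euclidean norm. The orbit of $w$ stays in a half-plane, so $b=\sqrt w$ also returns to its initial value.

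Restore the nonautonomous remainder, which is $O(\ep^4)$ in the variables $(p,q,y,\zeta)$. Let $\Pi_\ep$ be the return time of the envelope equations. The return map of \eqref{eq:full} is
\[
\hat t=t+\ep^{-1}\Pi_\ep(\xi)+O(\ep^3),\qquad \hat\xi=\mathcal P_\ep(\xi)+O(\ep^4).
\]
The errors are $2\pi$-periodic in $t$, and the bounds hold in $C^1$. This map sends $\mathbb R\times\mathcal B$ into itself.

We use the following invariant-graph theorem \cite{HLW}. Let $(t,\xi)\mapsto(t+\mathcal F(t,\xi),\mathcal G(t,\xi))$ map $\mathbb R\times\mathcal B$ into itself. Let $\ell_{11},\ell_{12}$ be the Lipschitz constants of $\mathcal F$ in $t$ and $\xi$, and $\ell_{21},\ell_{22}$ those of $\mathcal G$. If
\[
\ell_{11}+\ell_{22}+2\sqrt{\ell_{12}\ell_{21}}<1,
\]
there is an invariant graph over $t$ with Lipschitz constant at most $2\ell_{21}/(1-\ell_{11}-\ell_{22})$. It attracts all orbits at a uniform exponential rate.

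In our case $\ell_{11}=O(\ep^3)$, $\ell_{12}=O(\ep^{-1})$, $\ell_{21}=O(\ep^4)$ and $\ell_{22}\le1-c\ep/2$. The hypothesis holds, and the graph has Lipschitz constant $O(\ep^3)$. On the graph, $\hat t-t$ has Lipschitz constant $O(\ep^2)$, so $t\mapsto\hat t$ is an increasing homeomorphism of $\mathbb R$.

The graph is thus exactly the set of points with a complete backward orbit in $\mathbb R\times\mathcal B$. It follows that it is $2\pi$-periodic and lies within $O(\ep^3)$ of $\xi_\ep$. The trajectories through it form an attracting invariant torus.

The map $t\mapsto\hat t$ is the lift of a circle homeomorphism. By Poincar\'e's rotation-number estimate, there is a number $\bar t$ such that the successive return times satisfy $|t_k-t_0-k\bar t|\le2\pi$ for all integers $k$. Also $\ep\bar t=\Pi+O(\ep)$. Between returns, the envelope is within $O(\ep)$ of the conservative orbit $(a_0,b_0)$ at slow time $\ep(t-t_k)$. Replacing $t_k$ by $t_0+k\bar t$ changes this time by $O(\ep)$, uniformly in $k$. This proves \eqref{eq:comb}, with $\nu=\Pi/\bar t$.

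\subsection*{S5-2. Spectrum}

In case (B) we work in the rescaled variables. In both cases the drive then tends to zero while $E$ stays bounded away from zero and infinity. The formula for $\Pi$ is \eqref{eq:ints}.

On bounded intervals about $\tau=0$, continuous dependence gives
\[
p=-\sqrt E\tanh(\sqrt E\tau)+o(1),\qquad u=E\sech^2(\sqrt E\tau)+o(1).
\]
The same holds about $\tau=\Pi/2$ with both signs reversed. Hence $e^{\ii\theta/2}b_0=\sqrt{u+\ii f_2}$ consists of a real pulse $\sqrt E\sech(\sqrt E\tau)$ and an equal imaginary pulse half a period later.

Let $\eta>0$ be small. Where $n\le\eta$, the bound $|\sigma'|\ge\sqrt E$ gives
\[
\int|b_0|\,d\tau\le\text{const}\int_{f_2\cosh\sigma\le\eta}\sqrt{f_2\cosh\sigma}\,d\sigma=O(\sqrt\eta).
\]
The error of the two-pulse approximation therefore tends to zero in $L^1$ over one period.

The Fourier transform of one pulse at frequency $\omega$ is $\pi\sech\bigl(\pi\omega/(2\sqrt E)\bigr)$. At $\omega=2\pi k/\Pi$ we obtain, uniformly in $k$,
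\[
\Pi\,e^{\ii\theta/2}\,\hat b_k=\pi\bigl[1+\ii(-1)^k\bigr]\sech\frac{\pi^2k}{\Pi\sqrt E}+o(1).
\]
Since $\Pi\sqrt E\sim2L$, this is \eqref{eq:spec}. The proof of Theorem~\ref{thm:comb} is complete.\qed

\end{document}
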